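\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Ihara zeta function of the infinite grid in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge2$, the complete Riemann surface of the Ihara zeta function of the grid $\Z^d$ is determined. It is built from a single parameter in the unit disk. The singularities form an explicit finite set, every branch is singular on all of that set, and only the original branch is regular at the origin. Everywhere else the zeta function has infinitely many values.

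The continued function satisfies a functional equation if and only if $2d-1$ is not a perfect square. The two-dimensional equation found by Clair therefore has an analog in all dimensions except $5,13,25,41,\dots$.
\end{abstract}

\maketitle

\section{Introduction}
Ihara's zeta function is an Euler product over the prime cycles of a graph. For a finite graph it is a rational function, and if the graph is $(q+1)$-regular then a functional equation links its values at $u$ and $1/(qu)$.

Clair and Mokhtari-Sharghi~\cite{cms}, and Grigorchuk and \.Zuk~\cite{gz}, carried the definition over to infinite graphs. There the spectrum of the adjacency operator can enclose the origin of the $u$ plane in a wall of possible singularities. One would like to know whether the zeta function can be continued through this wall, what surface it then lives on, and whether the functional equation survives. For graphs which are periodic under $\Z$ the zeta function is algebraic~\cite{clairZ}.

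In~\cite{clair}, Clair treated the grid $\Z^2$. Using theta functions, he continued its zeta function to a surface with infinitely many sheets, lying over the plane with eight points removed, and he proved a functional equation on that surface. The method depends on the appearance of an elliptic integral.

For the grid $\Z^d$, it is known that some multivalued continuation exists. The logarithmic derivative of the zeta function is essentially the lattice Green function, which satisfies a linear differential equation~\cite{lipshitz,guttmann}. However, a differential equation does not tell us which paths lead to the same branch, or which branches are singular at a given point. Those questions concern the relations in a group of $d\times d$ monodromy matrices.

This paper answers them for all $d\ge2$. Put $q=2d-1$. Theorem~\ref{thm:main} shows that the zeta function of $\Z^d$ is
\[
 \frac{t\,e^{-F(t)}}{u(1-u^2)^{d-1}},\qquad\text{where}\quad \frac1u+qu=\kappa(t).
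\]
Here $t$ lies in the unit disk, $F$ is holomorphic there, and $\kappa$ is obtained by reflecting a hyperbolic polygon with $d+2$ sides. The resulting surface is exact: every germ that can be reached by analytic continuation occurs at one and only one of its points. This sharpens Clair's theorem even for $d=2$, where two of his eight points turn out to be regular.

Theorem~\ref{thm:values} shows that the zeta function has infinitely many values at every regular point other than $0$. Theorem~\ref{thm:duality} shows that the functional equation holds when $q$ is not a square. When $q$ is a square it fails for every pair of branches, even if an arbitrary algebraic factor is allowed. Theorem~\ref{thm:rh} shows that the Riemann hypothesis holds exactly for $d\le5$.

Section~\ref{sec:branches} labels the branches by polynomials, and Section~\ref{sec:unif} constructs the surface. The main difficulty is to prove that there are no unexpected coincidences among these polynomials. That is done in Section~\ref{sec:comb}, by a ping-pong argument which is uniform in $d$.

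\section{Basic definitions and known examples}
Let a torsion free group $\pi$ act freely on a $(q+1)$-regular graph $X$, and suppose that the quotient is finite, with $v$ vertices and $e$ edges. Write $\mathcal P$ for the set of primitive cycles of $X$ without backtracking.

\begin{Def}
The \emph{zeta function} of $X$ is defined for small $u$ by
\[ Z_\pi(u)=\prod_{\gamma\in\mathcal P/\pi}\bigl(1-u^{\operatorname{length}(\gamma)}\bigr)^{-1}. \]
\end{Def}

Let $A$ be the adjacency operator and $\Tr_\pi$ the von Neumann trace. The determinant formula~\cite{cms,gil} states that, for small $u$,
\begin{equation}\label{eq:ihara}
 Z_\pi(u)^{-1}=(1-u^2)^{e-v}\exp\Tr_\pi\log(1-Au+qu^2).
\end{equation}

The \emph{$d$-dimensional grid} is the Cayley graph of $\pi=\Z^d$ for the standard basis, and its zeta function will be written $Z$. It has $q=2d-1$, $v=1$ and $e=d$. Put
\[ \lambda(u)=u^{-1}+qu,\qquad \lambda_j=2d-4j,\qquad \Lambda=\{\lambda_0,\dots,\lambda_d\}, \]
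and
\[ \Sigma=\{u\mid\lambda(u)\in\Lambda\}-\{\pm q^{-1/2}\},\qquad Y=\C-\Sigma,\qquad Y_0=Y-\{0\}. \]
The critical points of $\lambda(u)$ are $\pm q^{-1/2}$, with critical values $\pm2\sqrt q$. These values lie in $\Lambda$ exactly when $q$ is a square. Indeed, if $q=m^2$ then $m$ and $d$ are odd and $m\le d$. So $\Sigma$ has $2d-2$ points when $q$ is a square, and $2d+2$ points otherwise.

\begin{Example}
The case $d=1$. There are no cycles, so $Z=1$. As noted in~\cite{clair}, this function does not obey the functional equation of finite graphs.
\end{Example}

\begin{Example}\label{ex:two}
The case $d=2$. Let $k(t)=\theta_2^2/\theta_3^2$, with nome $t^2$. Clair's main theorem continues $Z$ to the surface
\[ \{(u,t)\mid 4/\lambda(u)=k(t),\ |t|<1,\ u\ne\pm1/\sqrt3\}. \]
Apart from one point over $0$, this is a covering of $Y_0-\{\pm1/\sqrt3\}$ of infinite degree.
\end{Example}

\begin{Example}
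The case $d\ge3$. Joyce~\cite{joyce} expressed the Green function of $\Z^3$ as a product of elliptic integrals. For $d=4$ the Green function satisfies an equation of Calabi--Yau type~\cite{guttmann}. Filip~\cite{filip} controls the monodromy of a class of such fourth order equations by Hodge theory. His criterion appears to cover this one, so I claim no novelty for the abstract structure of the monodromy group when $d\le4$.

The closest model for Section~\ref{sec:comb} is the work of Brav and Thomas~\cite{bt}. They split seven hypergeometric groups in $\mathrm{Sp}_4$ by playing ping-pong with convex cones, chosen to be stable under the logarithm of a unipotent generator. Further hypergeometric groups, in $\mathrm{Sp}_6$, are treated case by case in~\cite{bdn,rttw}. The idea of using such cones is taken from~\cite{bt}, but the matrices and the cones here are different.
\end{Example}

\section{Computation of the branches}\label{sec:branches}
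For the rest of the paper, fix $d\ge2$ and put $\epsilon=(-1)^{d+1}$.

\subsection{The grid and a Bessel integral}
The Green function $G(\lambda)=\Tr_\pi(\lambda-A)^{-1}$ is holomorphic off $[-2d,2d]$, and $G\sim1/\lambda$ at infinity. Since $1-Au+qu^2=u(\lambda(u)-A)$, formula~\eqref{eq:ihara} gives
\begin{equation}\label{eq:logderiv}
 \frac{Z'(u)}{Z(u)}=\frac{2(d-1)u}{1-u^2}-\frac1u-\lambda'(u)\,G(\lambda(u)).
\end{equation}
Each branch of $Z$ therefore determines a branch of $G$.

Under the Fourier transform, $A$ becomes multiplication by $2\sum_i\cos\theta_i$. Hence $\Tr_\pi e^{-isA}=J_0(2s)^d$, and
\[ G(\lambda)=-i\int_0^\infty e^{i\lambda s}J_0(2s)^d\,ds\qquad(\Im\lambda>0). \]
Write $J_0(2s)=h_1+h_2$, where $h_\nu(s)=\frac12H_0^{(\nu)}(2s)$ are Hankel functions. We need three standard facts~\cite[\S\S10.8, 10.11, 10.17]{dlmf}, in which $|\arg s|\le\pi$ and $\gamma_E$ is Euler's constant:
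\begin{gather}
 h_1=O(|s^{-1/2}e^{2is}|),\qquad h_2=O(|s^{-1/2}e^{-2is}|)\qquad(s\to\infty),\label{eq:hinf}\\
 h_1=\tfrac12+\tfrac i\pi(\log s+\gamma_E)+O(|s^2\log s|)\qquad(s\to0),\label{eq:hzero}\\
 h_1(e^{\pi i}s)=-h_2(s),\qquad h_2(e^{-\pi i}s)=-h_1(s)\qquad(s>0).\label{eq:hturn}
\end{gather}

A real polynomial of degree at most $d$ has a unique expansion
\[ f(x)=\sum_{j=0}^dc_j(f)\,x^j(1-x)^{d-j}. \]
Let $V$ be the space of real polynomials of degree at most $d-1$. For $f\in V$, define
\begin{equation}\label{eq:phi}
 \Phi_f^+(\lambda)=-i\sum_{j=0}^dc_j(f)\int_0^\infty e^{i\lambda s}h_1^jh_2^{d-j}\,ds\qquad(\Im\lambda>0),
\end{equation}
and put $\Phi_f^-(\lambda)=\overline{\Phi_f^+(\bar\lambda)}$ for $\Im\lambda<0$. Then $\Phi_1^\pm=G$. When $d\ge3$, all of these functions are bounded, by~\eqref{eq:hinf} and~\eqref{eq:hzero}.

\subsection{Crossing the real axis}
Put $P_j(y)=y^j(1+y)^{d-j}$. For $0\le k\le d+1$, attach to $f$ the two polynomials
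\[ \alpha_k=\sum_{j\ge k}(-1)^{j-k}c_jP_j,\qquad \beta_k=\sum_{j<k}(-1)^{k-1-j}c_jP_{d-j}. \]
They are written $\alpha_k[f]$ and $\beta_k[f]$ when $f$ needs to be named. We have
\begin{equation}\label{eq:split}
 f(x)=(-1)^k\alpha_k(-x)+(-1)^{d+1-k}\beta_k(x-1).
\end{equation}
This is the unique way to write $f$ as a multiple of $x^k$ plus a multiple of $(1-x)^{d+1-k}$, both of degree at most $d$. Define
\[ R_kf=\alpha_k(x)+\epsilon\beta_k(1-x). \]
Thus $(-1)^kR_k$ substitutes $-x$ for $x$ in the first term of~\eqref{eq:split}, and $2-x$ for $x$ in the second. So $R_k$ is an involution, and
\begin{equation}\label{eq:flip}
 \alpha_k[R_kf](y)=(-1)^k\alpha_k(-y),\qquad \beta_k[R_kf](y)=(-1)^k\beta_k(-y).
\end{equation}
The polynomial $f$ lies in $V$ exactly when $\alpha_k$ and $\beta_k$ have the same coefficient of $y^d$. Hence $R_k$ preserves $V$.

The set $\Lambda$ cuts the real axis into intervals $I_k=(\lambda_k,\lambda_{k-1})$ for $1\le k\le d$, together with $I_0=(2d,\infty)$ and $I_{d+1}=(-\infty,-2d)$.

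\begin{Thm}\label{thm:cross}
The function $\Phi_f^\pm$ continues analytically across $I_k$, and its continuation is $(-1)^k\Phi^\mp_{R_kf}$.
\end{Thm}
\begin{proof}
We rotate contours, as is done for $G$ itself in the physics literature~\cite{loh}. By~\eqref{eq:hinf}, the $j$th integrand in~\eqref{eq:phi} is $O(|e^{i(\lambda-\lambda_j)s}|)$ at infinity. For $|\theta|\le\pi$, its integral along the ray $\arg s=\theta$ is holomorphic where $-\theta<\arg(\lambda-\lambda_j)<\pi-\theta$. Nearby rays give the same function on the overlap.

For $j\ge k$, move $\theta$ from $0$ to $\pi$. This continues the $j$th term across $(\lambda_j,\infty)$, which contains $I_k$. By~\eqref{eq:hturn} and the evenness of $J_0$, the result is
\[ i\,c_j\int_0^\infty e^{-i\lambda s}(-h_2)^j(h_1+2h_2)^{d-j}\,ds. \]
In $\Phi^-$ the factors $x$ and $1-x$ correspond to $h_2$ and $h_1$, so this amounts to the substitution $x\to-x$. For $j<k$, move $\theta$ to $-\pi$. The product becomes $(2h_1+h_2)^j(-h_1)^{d-j}$, which is the substitution $x\to2-x$. This proves the statement for $\Phi^+$, and conjugation gives it for $\Phi^-$.
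\end{proof}

\begin{Lemma}\label{lem:infty}
Continue $\Phi_f^+$ to large $\lambda$ with $-\frac\pi2\le\arg\lambda\le\frac{3\pi}2$. Uniformly in this sector,
\[ \Phi_f^+(\lambda)=\frac1\lambda\int_0^\infty e^{-v}f\Bigl(\frac{\log\lambda-\log v-\gamma_E}{\pi i}\Bigr)dv+O(|\lambda|^{-2}). \]
\end{Lemma}
\begin{proof}
Integrate every term along the ray $s=iv/\lambda$, $v>0$. By~\eqref{eq:hinf} and~\eqref{eq:hzero}, the sum $\sum c_jh_1^jh_2^{d-j}$ differs from $f(\frac12+\frac i\pi(\log s+\gamma_E))$ by $O(|s|e^{2d|s|})$. Substitute and integrate.
\end{proof}

So if $f\ne0$ has degree $m$, then $\lambda\Phi_f^+$ is asymptotic to a nonzero multiple of $(\log\lambda)^m$. In particular, $\Phi_f^\pm$ determines $f$.

\subsection{The reflection group}
For $0\le k\le d$, put $e_k=P_k(x)+\epsilon P_{d-k}(1-x)$. This lies in $V$, and its coefficient of $x^{d-1}$ is $2d$. From the definitions and~\eqref{eq:flip},
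\begin{equation}\label{eq:vertex}
 R_kf+R_{k+1}f=c_k(f)e_k,\qquad c_k(R_kf)=c_k(f),\qquad c_k(R_{k+1}f)=\epsilon c_k(f).
\end{equation}
It follows that $c_k(e_k)=1+\epsilon$, that
\begin{equation}\label{eq:local}
 R_{k+1}R_kf=c_k(f)e_k-f,\qquad R_kR_{k+1}f=\epsilon c_k(f)e_k-f,
\end{equation}
and that $R_ke_k=\epsilon e_k$. In particular, $R_k$ and $R_{k+1}$ commute when $d$ is odd.

Let $W$ be the Coxeter group generated by involutions $r_0,\dots,r_{d+1}$. When $d$ is even there are no other relations. When $d$ is odd, impose $r_kr_{k+1}=r_{k+1}r_k$ for $0\le k\le d$. Then $W$ acts on $V$, with $r_k$ acting as $(-1)^kR_k$. Write $f_w$ for the image of the constant polynomial $1$ under $w$, and put $W_\infty=\langle r_0,r_{d+1}\rangle$. The generators of $W_\infty$ act by $f(x)\to f(-x)$ and $f(x)\to f(2-x)$, so they fix $1$.

\begin{Thm}\label{thm:orbit}
For all $w\in W$ and $0\le k\le d$, the number $c_k(f_w)$ is nonzero. If $w\notin W_\infty$, then $f_w$ has degree exactly $d-1$.
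\end{Thm}

The proof is given in Section~\ref{sec:comb}, which does not depend on Sections~\ref{sec:unif} and~\ref{sec:appl}.

\section{Uniformization}\label{sec:unif}

\subsection{The parameter $t$}
If $d$ is even, let $\mathcal O=\C-\Lambda$. If $d$ is odd, let $\mathcal O$ be the orbifold $\C$ with a cone point of order two at each point of $\Lambda$. In both cases $\mathcal O$ is hyperbolic, and its universal cover is the upper half plane $\HH$, with coordinate $\tau$.

Complex conjugation is an isometry of $\mathcal O$. So the two half planes of $\mathcal O$ lift to geodesic polygons which tile $\HH$. Fix a tile $\F$ over the upper half plane, and give the number $k$ to each side that lies over $I_k$. The angle of $\F$ over each $\lambda_j$ is $0$ for even $d$ and $\pi/2$ for odd $d$. Over $\infty$ there is a cusp. By Poincar\'e's polygon theorem, the reflections in the sides of $\F$ generate $W$, which acts simply transitively on the tiles. Crossing side $k$ of $w^{-1}\F$ leads to $(r_kw)^{-1}\F$.

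Place sides $0$ and $d+1$ of $\F$ on the lines $\Re\tau=0$ and $\Re\tau=-1$. The orientation preserving part of $W_\infty$ is then generated by $\tau\to\tau+2$. Put
\[ t=e^{\pi i\tau}, \]
a point of the unit disk $\D$. The covering map descends to a meromorphic function $\kappa(t)$ on $\D$, whose only pole is a simple one at $0$. Over $\C-\Lambda$ it is a covering of infinite degree. It omits the values in $\Lambda$ when $d$ is even, and takes them only with multiplicity two when $d$ is odd. For $d=2$, the function $4/\kappa$ is the function $k$ of Example~\ref{ex:two}.

\begin{Lemma}\label{lem:green}
The germ of $G\circ\kappa$ at $0$ extends to a holomorphic function $\tilde G$ on $\D$. If $t\ne t'$ and $\kappa(t)=\kappa(t')\notin\Lambda$, then the branches of $G$ determined by $t$ and $t'$ are different.
\end{Lemma}
\begin{proof}
On the tile $w^{-1}\F$ take the pullback of $\Phi_{f_w}^\pm$, with the sign of the half plane below that tile. By Theorem~\ref{thm:cross}, these functions match along the sides. The tiling has vertices inside $\HH$ only when $d$ is odd. Then $d\ge3$ and the functions are bounded, so the vertices are removable singularities. The resulting function has period $2$, and it is the pullback of $G$ when $\Im\tau$ is large. This gives $\tilde G$.

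Suppose that $t$ and $t'$ give the same branch. After a small move we may assume that they come from the interiors of tiles $w^{-1}\F$ and $w'^{-1}\F$, lying over the same half plane. Then $f_w=f_{w'}$, so $w^{-1}w'$ fixes $1$. By Theorem~\ref{thm:orbit} it lies in $W_\infty$. It preserves orientation and carries the second tile to the first, so $t=t'$.
\end{proof}

\begin{Remark*}
A cusp subgroup contains no nontrivial normal subgroup of the orbifold fundamental group of $\mathcal O$. So the monodromy group of $G$ is free of rank $d+1$ for even $d$, and is a free product of $d+1$ groups of order two for odd $d$.
\end{Remark*}

\subsection{The uniformizing surface}\label{sec:surface}
Suppose first that $q$ is not a square, and set
\[ S=\{(u,t)\in Y\times\D\mid\lambda(u)=\kappa(t)\}. \]
The only point with $u=0$ is $(0,0)$, and both $u$ and $t$ are local coordinates there. The rest of $S$ is the pullback of the covering $\kappa$ by the map $\lambda:Y_0\to\C-\Lambda$, so it is a covering of $Y_0$ of infinite degree. It is connected, because it is also a double cover of $\D-\kappa^{-1}(\Lambda\cup\{\infty\})$, branched where $\kappa=\pm2\sqrt q$.

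Now suppose that $q$ is a square. Then $d$ is odd and $\pm2\sqrt q\in\Lambda$, so every zero of $\kappa^2-4q$ is double. This function therefore has a meromorphic square root on $\D$. Choose its sign so that
\[ u(t)=\frac{\kappa-\sqrt{\kappa^2-4q}}{2q} \]
vanishes at $0$. The function $u(t)$ is holomorphic on $\D$, with one simple zero. Set
\[ S=\{(u(t),t)\mid t\in\D,\ u(t)\in Y\}, \]
which is a disk with a discrete set removed.

Over $Y_0-\{\pm q^{-1/2}\}$, the pullback of $\kappa$ now splits into the graphs of $u(t)$ and $1/(qu(t))$. They are exchanged by $u\to1/(qu)$, so each is a covering of infinite degree. Next let $B$ be a small disk about $\pm2\sqrt q$. The disk $\lambda^{-1}(B)$ has degree two over $B$, as does each component of $\kappa^{-1}(B)$. So $u(t)$ maps each of these components biholomorphically onto $\lambda^{-1}(B)$.

In either case, put $\Pi(u,t)=u$ and $S_0=S-\{(0,0)\}$. We have shown that $S$ is a connected Riemann surface and that $\Pi:S_0\to Y_0$ is a covering map of infinite degree.

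\subsection{The extended zeta function}
The form $\tilde G\,d\kappa$ has just one pole in $\D$, a simple pole at $0$ with residue $-1$. So there is a holomorphic function $F$ on $\D$ with
\[ \tilde G\,d\kappa=dF-\frac{dt}t,\qquad e^{F(0)}=\lim_{t\to0}t\kappa(t). \]
The following is the main result.

\begin{Thm}\label{thm:main}
For every $d\ge2$, the function
\[ \tilde Z(u,t)=\frac{t\,e^{-F(t)}}{u(1-u^2)^{d-1}} \]
is holomorphic and nowhere zero on $S$, and it equals $Z\circ\Pi$ near $(0,0)$. The map $\Pi:S_0\to Y_0$ is a covering of infinite degree.

Moreover, $S$ is the complete Riemann surface of $Z$. That is, the map sending $\sigma\in S$ to the corresponding germ of $\tilde Z\circ\Pi^{-1}$ is a bijection from $S$ onto the set of all germs obtained from $Z$ by meromorphic continuation along paths in $\C$. In particular, every branch of $Z$ is singular at every point of $\Sigma$, and every branch except the original one is singular at $0$.
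\end{Thm}
\begin{proof}
At $(0,0)$ we have $t/u\to e^{F(0)}$, so $\tilde Z(0,0)=1$. Since $\pm1\in\Sigma$, the function $\tilde Z$ has no zeros or poles. Near $(0,0)$ it satisfies~\eqref{eq:logderiv}, so it equals $Z\circ\Pi$ there. The covering property was shown in Section~\ref{sec:surface}.

Let $\mathcal R$ be the Riemann surface of all the germs, and let $J:S\to\mathcal R$ be the map in the statement. If two different points have the same germ, then so do two different points nearby, at which $\lambda(u)\notin\Lambda\cup\{\infty,\pm2\sqrt q\}$. By~\eqref{eq:logderiv} they give the same branch of $G$, contrary to Lemma~\ref{lem:green}. So $J$ is injective.

The part of $\mathcal R$ over $Y_0$ is connected, since its complement is closed and discrete. Every path in $Y_0$ lifts to $S_0$, so this part equals $J(S_0)$. It remains to consider a germ in $\mathcal R$ at a point $u_0\in\Sigma\cup\{0\}$. The germs near it come from $S_0$. So where $\Im\lambda>0$, the associated branch of $G$ is $\Phi_{f_w}^+$ for some $w$.

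If $u_0=0$, then~\eqref{eq:logderiv} makes this branch meromorphic at $\infty$. By Lemma~\ref{lem:infty}, $f_w$ is constant, and so $w\in W_\infty$ by Theorem~\ref{thm:orbit}. Then $t\to0$ as $u\to0$, and the germ is $J(0,0)$.

If $u_0\in\Sigma$, then $\lambda(u_0)=\lambda_k$ for some $k$, and $\lambda'(u_0)\ne0$. So the branch is meromorphic at $\lambda_k$, and its continuations across $I_k$ and $I_{k+1}$ agree. By Theorem~\ref{thm:cross} and~\eqref{eq:vertex}, this means that $c_k(f_w)e_k=0$. Theorem~\ref{thm:orbit} rules that out.
\end{proof}

\section{Applications of the zeta function formula}\label{sec:appl}

\subsection{Values}
Infinitely many different germs could still have only finitely many values at some special point. For the grid this never happens.

\begin{Thm}\label{thm:values}
For every $u_0\in Y_0$, the function $|\tilde Z|$ takes infinitely many values on $\Pi^{-1}(u_0)$.
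\end{Thm}
\begin{proof}
The fiber is infinite, so one of its points comes from a closed tile $w^{-1}\F$ with $w\notin W_\infty$. Assume that this tile lies over the upper half plane; the other case is the complex conjugate. On the tile, $F-\log t=\Psi(\lambda)$, where $\Psi$ is a primitive of $\Phi_f^+$ and $\deg f=d-1$.

Let $T$ denote continuation across $I_{d+1}$ and back across $I_0$, which is one turn around $\infty$. The two solutions $u$ of $\lambda(u)=\lambda$ are single valued near $\infty$. So each $T^N\Psi$, evaluated at $\lambda(u_0)$, is a value of $F-\log t$ at a point over $u_0$. It suffices to show that the real parts of these values are unbounded.

By Theorem~\ref{thm:cross}, $T\Phi^+_{f(x)}=\Phi^+_{f(x+2)}$. Hence $(T-1)^{d-2}\Psi$ is a primitive of $b\Phi_x^++b'G$, with $b,b'$ real and $b\ne0$, and $(T-1)^{d-1}\Psi$ is a primitive of $2bG$. Lemma~\ref{lem:infty} gives
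\[ \Phi_x^+(\lambda)=\frac{\log\lambda}{\pi i\lambda}+O(|\lambda|^{-2}). \]
Integrating once around a large circle shows that $\Re(T-1)^{d-1}\Psi=2b\log|\lambda|+o(1)$. Therefore
\[ \Re(T-1)^{d-1}\Psi=2bU,\qquad U(\lambda)=\frac1{(2\pi)^d}\int_{[0,2\pi]^d}\log\Bigl|\lambda-2\sum_i\cos\theta_i\Bigr|\,d\theta. \]
The higher differences have real part zero. So $\Re T^N\Psi(\lambda)$ is a polynomial in $N$, of degree $d-1\ge1$ whenever $U(\lambda)\ne0$.

By Jensen's formula, the integral over $\theta_1$ is nonnegative, and it vanishes only if $\lambda-2\sum_{i>1}\cos\theta_i\in[-2,2]$. Thus $U(\lambda)>0$ unless $d=2$ and $\lambda=0$. That case is excluded because $u_0\notin\Sigma$.
\end{proof}

\subsection{The Functional Equation}
Guido and Isola~\cite{gi} derive a functional equation for regular periodic graphs from a local analyticity hypothesis on the spectral distribution. The first half of the next theorem is of the same kind, and for $d=2$ it is Clair's equation. The second half requires control of all the branches.

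\begin{Thm}\label{thm:duality}
If $q=2d-1$ is not a square, then $\iota(u,t)=(\frac1{qu},t)$ is an involution of $S_0$, and
\[ \tilde Z\circ\iota=q^{2d-1}u^{2d}\left(\frac{1-u^2}{q^2u^2-1}\right)^{d-1}\tilde Z. \]
If $q$ is a square, and $Z_1,Z_2$ are any branches of $Z$ near $u_0\in Y_0$ and $\frac1{qu_0}$, then $Z_2(\frac1{qu})/Z_1(u)$ is a transcendental function of $u$.
\end{Thm}
\begin{proof}
The first statement follows from $\lambda(\frac1{qu})=\lambda(u)$ by substitution in the formula for $\tilde Z$.

For the second, continue the two branches together along a path in $Y_0$ and its image under $u\to\frac1{qu}$. We may thus assume that $u_0$ is small, that $\Im\lambda(u_0)>0$, and that $Z_1=Z$. On $S$ the coordinate $u$ is a function of $t$, so $Z_1$ and $Z_2$ belong to different values of $t$. By Lemma~\ref{lem:green} and Theorem~\ref{thm:orbit}, the branch of $G$ attached to $Z_2$ is $\Phi_f^+$ with $\deg f=d-1$. If the quotient were algebraic, then~\eqref{eq:logderiv} would make $\Phi_f^+-G=\Phi_{f-1}^+$ algebraic. This contradicts the logarithmic growth in Lemma~\ref{lem:infty}.
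\end{proof}

\subsection{The Riemann hypothesis}
As for finite graphs, say that $Z$ satisfies the \emph{Riemann hypothesis} if no branch has a zero or a singularity with $1/q<|u|<1$ and $|u|\ne q^{-1/2}$.

\begin{Thm}\label{thm:rh}
The $d$-dimensional grid satisfies the Riemann hypothesis if and only if $d\le5$.
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:main}, there are no zeros, and the nonzero singularities are exactly the points of $\Sigma$. The values $\lambda=\pm2d$ give $u=\pm1,\pm1/q$. Any other $\lambda_j$ gives two points with $1/q<|u|<1$, and these lie on the circle $|u|=q^{-1/2}$ exactly when $|\lambda_j|\le2\sqrt q$. So the condition is $2d-4\le2\sqrt{2d-1}$, which means $d\le5$.
\end{proof}

\section{A Combinatorial Argument}\label{sec:comb}
This section proves Theorem~\ref{thm:orbit}. To each side $k$ we attach a cone $C_k\subset V$. Up to sign, it will contain $f_w$ whenever crossing side $k$ of $w^{-1}\F$ leads away from $\F$.

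\subsection{The cones}
Write $p\preceq p'$ if all the coefficients of $p'-p$ are nonnegative. Let $p^\circ$ be the sum of the terms of $p$ whose exponents are congruent to $d$ modulo $2$, and let $p^\bullet=p-p^\circ$. In $p^\bullet(1+y)$, the substitution is made after the terms are selected. For $f\in V$, put
\[ g(f)=[f(1+y)]^\circ,\quad g^*(f)=\epsilon[f(-y)]^\circ,\quad \gamma_k=g(R_kf),\quad\delta_k=g^*(R_kf). \]
The definition of $R_k$ and~\eqref{eq:split} give
\begin{align}
 \gamma_k&=[\alpha_k(1+y)-\beta_k(y)]^\circ=[2\alpha_k^\bullet(1+y)]^\circ+(-1)^{d-k}g(f),\label{eq:gamma}\\
 \delta_k&=[\beta_k(1+y)-\alpha_k(y)]^\circ=[2\beta_k^\bullet(1+y)]^\circ+(-1)^{d-k}g^*(f).\label{eq:delta}
\end{align}
Also set
\[ Q_k=[P_k(1+y)-P_{d-k}(y)]^\circ=[2P_k^\bullet(1+y)]^\circ\succeq0. \]
Then $g(e_k)=Q_k$ and $g^*(e_k)=Q_{d-k}$. So for $0\le k\le d$,
\begin{equation}\label{eq:sum}
 (\alpha_k,\beta_k,\gamma_k,\delta_k)+(\alpha_{k+1},\beta_{k+1},\gamma_{k+1},\delta_{k+1})=c_k\cdot(P_k,P_{d-k},Q_k,Q_{d-k}).
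\end{equation}

Let $d'$ be the largest even integer with $d'\le d$. Call a polynomial $z_0+z_1y+z_2y^2+\cdots$ \emph{balanced} if $z_0\le2(z_1+z_2)$.

\begin{Def}
For $0\le k\le d+1$, let $C_k$ consist of those $f\in V$ such that:
\begin{itemize}
\item[(C1)] $\alpha_k\succeq0$ and $\beta_k\succeq0$, and those of $c_{k-1},c_k$ which are defined are positive;
\item[(C2)] $\gamma_k\succeq0$ if $k\le d'$, and $\delta_k\succeq0$ if $d+1-k\le d'$;
\item[(C3)] $\alpha_k/y^k$ is balanced if $1\le k\le d-3$, and $\beta_k/y^{d+1-k}$ is balanced if $4\le k\le d$;
\item[(C4)] $\deg(\alpha_k+\beta_k)\ge d-1$ if $1\le k\le d$.
\end{itemize}
\end{Def}

The symmetry $f(x)\to f(1-x)$ exchanges $(\alpha_k,\gamma_k)$ with $(\beta_{d+1-k},\delta_{d+1-k})$. So it exchanges $C_k$ with $C_{d+1-k}$, and conjugates $R_k$ to $\epsilon R_{d+1-k}$.

\subsection{Moving between the cones}
\begin{Lemma}\label{lem:cones}
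Let $0\le k\le d$, let $f\in C_k\cap C_{k+1}$, and put $c=c_k(f)$. Let $\ell\ge1$ be an integer, with $\ell=1$ if $d$ is odd, and put $N=\lfloor\ell/2\rfloor$. Then
\[ \varphi=R_k^\ell f+Nce_k \]
lies in $C_j$ for every $j>k$.
\end{Lemma}
\begin{proof}
Put $n=d-k$, $h=j-k$ and $M=\ell c$. Let $\alpha=\alpha_k[R_k\varphi]$ and $\beta=\beta_k[R_k\varphi]$, so that
\[ \varphi=\alpha(x)+\epsilon\beta(1-x),\qquad \alpha=\sum_{i=0}^na_iy^{k+i},\qquad y^{n+1}\mid\beta. \]
Throughout the proof, $\alpha_j,\beta_j,\gamma_j,\delta_j$ with no argument refer to $\varphi$.

\smallskip
\emph{Step 1: Initial bounds.}
Call the coefficient of $y^m$ \emph{fixed} if $m\equiv k$ modulo $2$, and \emph{flipped} otherwise, in accordance with~\eqref{eq:flip}. By~\eqref{eq:sum}, we have $0\preceq\alpha_k[f]\preceq cP_k$ and $0\preceq\beta_k[f]\preceq cP_n$. Now $R_k\varphi=R_k^{\ell-1}f-Nce_k$, and for even $d$,
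\[ \alpha_k[-e_k]=y^k\bigl((1+y)^n-(1-y)^n\bigr),\qquad \beta_k[-e_k]=y^n\bigl((1+y)^k-(1-y)^k\bigr). \]
These are twice the flipped parts of $P_k$ and $P_n$. So the fixed coefficients of $\alpha$ and $\beta$ lie between $0$ and $c$ times those of $P_k$ and $P_n$. The flipped coefficients lie between $(\ell-1)c$ and $\ell c$ times those of $P_k$ and $P_n$. In particular,
\begin{equation}\label{eq:ab}
 0\preceq\alpha\preceq MP_k,\qquad0\preceq\beta\preceq MP_n,\qquad a_0=c,\qquad na_0+a_1\ge nM.
\end{equation}
Note that $c_k(\varphi)=a_0=c$.

Suppose $k<d'$. Then (C2) and~\eqref{eq:sum} give $0\preceq g(R_kf)\preceq cQ_k$. The polynomial $[2\alpha_k[f]^\bullet(1+y)]^\circ$ lies between the same bounds, so~\eqref{eq:gamma} gives $-cQ_k\preceq g(f)\preceq cQ_k$. Hence
\begin{equation}\label{eq:g}
 0\preceq g(\varphi)\preceq MQ_k,\qquad \gamma_k[\varphi]=g(R_k\varphi)\preceq cQ_k\qquad(k<d').
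\end{equation}
In the same way, $\delta_k[\varphi]\preceq cQ_n$ if $n<d'$. If $d$ is odd and $k=d-1$, then $g(\varphi)=\gamma_k[f]\succeq0$. So $g(\varphi)\succeq0$ whenever $k<d$.

\smallskip
\emph{Step 2: Formulas for $1\le h\le n$.}
For $1\le r\le L$, the two tails of the binomial distribution satisfy the familiar identities
\begin{align*}
 \sum_{i\ge r}\binom Lix^i(1-x)^{L-i}&=\sum_{i\ge r}(-1)^{i-r}\binom Li\binom{i-1}{r-1}x^i,\\
 \sum_{i<r}\binom Lix^i(1-x)^{L-i}&=(1-x)^{L-r+1}\sum_{i<r}\binom{L-r+i}ix^i.
\end{align*}
For $m<j$, take $L=d-m$ and $r=j-m$, and multiply by $x^m$. This gives the splitting~\eqref{eq:split} of $x^m$ at the index $j$. For $m\ge j$, the monomial $x^m$ lies entirely in the first term of that splitting, while $\beta(1-x)$ lies entirely in the second. Summing,
\begin{align}
 \alpha_j&=\sum_{i=h}^na_i'\,y^{k+i},\qquad a_i'=p_i+(-1)^{i-h}a_i,\label{eq:aj}\\
 \beta_j&=y^{n+1-h}\sum_{i<h}b_i(1+y)^{k+i}+(-1)^j\beta(-y),\label{eq:bj}
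\end{align}
where
\[ p_i=\sum_{s<h}a_s\binom{n-s}{i-s}\binom{i-s-1}{h-s-1},\qquad b_i=\sum_{s\le i}a_s\binom{n-h+i-s}{i-s}. \]
We have $a_i'>0$ whenever $i\equiv h$ modulo $2$, and $c_j(\varphi)=a_h'$. This proves (C4), and also that $c_k(\varphi),\dots,c_d(\varphi)$ are positive.

\smallskip
\emph{Step 3: The case $h=1$.}
By~\eqref{eq:flip} and~\eqref{eq:sum},
\[ \alpha_j=cP_k-(-1)^k\alpha(-y),\qquad\beta_j=cP_n-(-1)^k\beta(-y). \]
Both are $\succeq0$ by Step 1.

Condition (C2) follows from~\eqref{eq:sum} and the bounds on $\gamma_k[\varphi]$ and $\delta_k[\varphi]$, except for $\delta_j$ when $n=d'$. In that case $k\le1$, so $\beta_k[f]^\bullet=0$, and~\eqref{eq:delta} gives $g^*(R_kf)=g^*(f)$. Also $NQ_n=0$, since either $N=0$ or $n=d$. So $\delta_k[\varphi]=\delta_k[f]$, and $\delta_j=\delta_{k+1}[f]\succeq0$.

For (C3), suppose first that $j\le d-3$. Then $n\ge4$, and
\[ a_1'\le(\ell+1)nc\le2\ell c\binom n3\le2a_3'. \]
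Next suppose that $4\le j\le d$. The constant term of $\beta_j/y^n$ is $c$. One of the next two coefficients comes from a flipped coefficient of $\beta_j$, so it is at least $c\min\{k,\binom k2\}\ge c$.

\smallskip
\emph{Step 4: The case $j=d+1$, $h\ge2$.}
Here $\alpha_j=0$ and $\beta_j=\varphi(1+y)$. So $\beta_j^\bullet=[\alpha(1+y)+\beta(y)]^\bullet\succeq0$ and $\beta_j^\circ=g(\varphi)\succeq0$. It follows that $\delta_j=[\beta_j(1+y)]^\circ\succeq0$. No other condition applies.

\smallskip
From now on, $2\le h\le n$.

\smallskip
\emph{Step 5: Conditions \textup{(C1)} and \textup{(C3)}.}
In each of $p_i$ and $b_{h-1}$, the coefficient of $a_1$ is at least $1/n$ times the coefficient of $a_0$. The ratios are $\frac{i(h-1)}{n(i-1)}$ and $\frac{h-1}{n-1}$. So~\eqref{eq:ab} gives
\begin{equation}\label{eq:lower}
 p_i\ge M\binom ni\binom{i-1}{h-1}\ge a_i,\qquad b_{h-1}\ge M\binom{n-1}{h-1}.
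\end{equation}
Hence $\alpha_j\succeq0$. The term with $i=h-1$ in~\eqref{eq:bj} is $b_{h-1}P_{n+1-h}$, and $P_{n+1-h}\succeq P_{n-1}\succeq P_n+y^{d-1}$. Therefore
\begin{equation}\label{eq:blower}
 \beta_j\succeq M\binom{n-1}{h-1}(P_n+y^{d-1})-MP_n\succeq0.
\end{equation}

If $j\le d-3$, then the coefficient of $a_s$ in $p_{h+2}$ is $\binom{n-h}2\frac{h-s}{h-s+2}\ge1$ times its coefficient in $p_h$. So $a_h'\le2p_h\le2a_{h+2}'$. The first two coefficients of $\beta_j/y^{n+1-h}$ are $\sum_{i<h}b_i$ and $\sum_{i<h}(k+i)b_i$. Since $b_1\ge b_0$, the second is at least half of the first. This proves (C3).

\smallskip
\emph{Step 6: The inequality $\delta_j\succeq0$.}
If $j=d$, then $\alpha_j$ equals the $y^d$ term of $\beta_j$, and the first formula in~\eqref{eq:delta} suffices. Otherwise $n\ge3$ and $\binom{n-1}{h-1}\ge n-1$. Then~\eqref{eq:blower} gives $\beta_j\succeq M(P_n+(n-1)y^{d-1})$, and so
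\[ [2\beta_j^\bullet(1+y)]^\circ\succeq MQ_n+nM[(1+y)^{d-1}]^\circ. \]
On the other hand, $g^*(\varphi)=[\beta(1+y)-\alpha(y)]^\circ$ has no $y^d$ term, and both $\beta(1+y)$ and $\alpha(y)$ lie between $0$ and $MP_n(1+y)$. Thus
\[ \pm g^*(\varphi)\preceq M[P_n(1+y)-y^d]^\circ=MQ_n+M[P_k-y^d]^\circ. \]
Finally, $P_k-y^d=y^k((1+y)^n-y^n)\preceq n(1+y)^{d-1}$. Now apply the second formula in~\eqref{eq:delta}.

\smallskip
\emph{Step 7: The inequality $\gamma_j\succeq0$.}
If $d-j$ is even, this follows from~\eqref{eq:gamma} and $g(\varphi)\succeq0$. So let $d-j=n-h$ be odd. Then $n\ge3$, and~\eqref{eq:g} applies. Put $H=\alpha_j^\bullet(1+y)$. We must show that $g(\varphi)\preceq2H^\circ$.

The terms of $\alpha_j^\bullet$ are those with $i=h,h+2,\dots,n-1$ in~\eqref{eq:aj}. Clearly $a_h'\ge a_0+\dots+a_h$. For the other values of $i$, \eqref{eq:lower} gives $p_i\ge M\binom ni(i-1)\ge M\binom n{i-1}$, so that $a_i'\ge a_i+a_{i-1}$. Since $(1+y)^m\preceq(1+y)^{m+1}$, we conclude that
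\begin{equation}\label{eq:first}
 g(\varphi)\preceq[\alpha(1+y)]^\circ\preceq[H+a_n(1+y)^d]^\circ.
\end{equation}
If $k=0$, then $\beta=0$ forces $a_n=0$, and we are done. Assume $k\ge1$. We claim that
\begin{equation}\label{eq:top}
 a_{n-1}'\ge\tfrac87nM.
\end{equation}
If $h\le n-3$, then~\eqref{eq:lower} gives $a_{n-1}'\ge2nM$. Suppose $h=n-1$. We have $a_0\le2(a_1+a_2)$, by (C3) for $f$ when $\ell=1$, and by $a_1\ge na_0$ when $\ell>1$. So $M\le a_0+a_1/3\le\frac73(a_1+a_2)$, and
\[ a_{n-1}'\ge na_0+(n-1)a_1+(n-2)a_2\ge nM+\tfrac n3(a_1+a_2)\ge\tfrac87nM. \]
This proves~\eqref{eq:top}.

Now fix an even $s$ with $0\le s\le d$, put $\mu=ns/d$, and compare the coefficients of $y^{d-s}$. By~\eqref{eq:top}, the coefficient in $H$ is at least $\frac87\mu M\binom ds$. If $\mu\ge\frac78$, this is at least $a_n\binom ds$, and~\eqref{eq:first} gives the required inequality.

If $\mu\le\frac78$, use $g(\varphi)\preceq MQ_k$ instead. The coefficient in $Q_k$ is
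\[ 2\sum_{m\text{ odd}}\binom nm\binom{d-m}{s-m}\le2\binom ds\sum_{m\text{ odd}}\frac{n^m}{m!}\Bigl(\frac sd\Bigr)^m=2\binom ds\sinh\mu. \]
Since $\sinh\frac78<1$, convexity gives $\sinh\mu\le\frac87\mu$. So the required inequality holds in this case too.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}
The constant $1$ has $c_j=\binom dj$ and
\[ \alpha_0=1,\qquad\beta_0=0,\qquad\alpha_1=(1+y)^d-1,\qquad\beta_1=y^d. \]
Thus $\gamma_0=\delta_1=1^\circ$ and $\gamma_1=[(2+y)^d-1-y^d]^\circ$, and $1\in C_0\cap C_1$. Since $R_01=1$, Lemma~\ref{lem:cones} shows that $1$ lies in every $C_j$.

Call $k$ a \emph{descent} of $w\in W$ if some reduced word for $w$ has $r_k$ as its leftmost letter. We use two standard facts about Coxeter groups~\cite[Ch.~2]{bb}. First, the generators indexed by the descents of $w$ generate a finite group. So $w\ne e$ has either one descent or, for odd $d$, possibly two consecutive ones. Second, for any set $K$ of indices we can write $w=vw'$, with lengths adding, where $v\in\langle r_k\mid k\in K\rangle$ and $w'$ has no descent in $K$. The descents of $v$ are then the descents of $w$ which lie in $K$.

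We prove the following claim by induction on the length of $w$. \emph{One of $\pm f_w$ lies in $C_j$ for all $j$ above the descents of $w$, and one of $\pm f_w$ lies in $C_j$ for all $j$ below them.} The claim holds for $w=e$. Because the descents form an interval, it implies that one of $\pm f_w$ lies in $C_k\cap C_{k+1}$ whenever neither $k$ nor $k+1$ is a descent.

By the symmetry $x\to1-x$, it is enough to prove the first half. Let $k$ be the largest descent of $w$. We may assume $k\le d$. Write $w=vw'$ with $K=\{k,k+1\}$. Then $v=r_kr_{k+1}r_k\cdots$ is an alternating word of some length $\ell\ge1$. If $d$ is odd then $\ell=1$, because $k+1$ is not a descent. By induction, $f=\pm f_{w'}$ lies in $C_k\cap C_{k+1}$. For even $d$, \eqref{eq:local} says that $-R_kR_{k+1}$ adds $c_k(f)e_k$ to $f$, and it leaves $c_k$ unchanged. So in every case
\[ f_w=\pm\bigl(R_k^\ell f+\lfloor\ell/2\rfloor c_k(f)e_k\bigr), \]
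and Lemma~\ref{lem:cones} proves the claim.

Now let $w$ and $0\le k\le d$ be arbitrary, and write $w=vw'$ with $K=\{k,k+1\}$. By~\eqref{eq:vertex}, the claim, and (C1),
\[ |c_k(f_w)|=|c_k(f_{w'})|>0. \]

Finally, let $w\notin W_\infty$. The group $W_\infty$ preserves degrees, so by taking $K=\{0,d+1\}$ we may assume that neither $0$ nor $d+1$ is a descent of $w$. Then $w=r_kw''$, where $1\le k\le d$ and $k$ is not a descent of $w''$. By the claim, $f_w=\pm R_kf$ for some $f\in C_k$. Writing $[y^m]$ for the coefficient of $y^m$, the coefficient of $x^{d-1}$ in $R_kf$ is
\[ [y^{d-1}]\alpha_k+[y^{d-1}]\beta_k+d\,[y^d]\beta_k. \]
Since $[y^d]\alpha_k=[y^d]\beta_k$, conditions (C1) and (C4) make this positive. So $f_w$ has degree $d-1$, and Theorem~\ref{thm:orbit} is proved. \qed

\end{document}
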